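\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\ww}{\widetilde{w}}

\begin{document}

\title[Attaining the Weil-Deligne bound]{Canonically polarized varieties,
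moduli of shtukas\\ and the Weil-Deligne bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papikian proved that $m$-dimensional modular varieties of $\cD$-elliptic
sheaves of large level have a definite proportion, less than $1/(m+1)$, of
the rational points allowed by the Weil-Deligne bound. He expected that no
sequence of varieties reaches the proportion $1$. In every dimension
$m\geq 2$, and over every field covered by his theorem, we construct
varieties with ample canonical bundle and unbounded Betti numbers which
attain the bound exactly. We also extend his limit formula to general
function fields, levels and extension degrees, and to moduli of shtukas,
where the proportion can be of order $1/\sqrt m$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In this paper varieties, including curves and surfaces, are smooth,
projective and geometrically irreducible. Let $X$ be an $m$-dimensional
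variety over the field $\F_q$ of characteristic $p$. Write $h^i(X)$ for its
$\ell$-adic Betti numbers and $h(X)$ for their sum. Deligne's theorem
\cite{WeilI} gives
$$
\#X(\F_{q^n})\leq \WD_n(X):=\sum_{i=0}^{2m}q^{in/2}h^i(X).
$$
Put $\rho_n(X)=\#X(\F_{q^n})/\WD_n(X)$. A problem going back to Tsfasman
\cite{Tsfasman} asks how large $\rho_n(X)$ can be when $m$, $q$, $n$ are
fixed and $h(X)\to\infty$. For curves, Drinfeld and Vladut \cite{DV} proved
that $\limsup\rho_1\leq\frac12(1-q^{-1/2})$. If $q$ is a square, modular
curves reach this value \cite{Ihara}, \cite{TVZ}. Sequences of curves which
do so are called \textit{asymptotically optimal}.

Papikian \cite{Pap} found an analogue in higher dimension. Let $D$ be a
central division algebra of degree $d=m+1$ over $\F_q(T)$ which is split at
$\infty$ and at another place $o$, and is a division algebra at each
ramified place. Let $\F_o$ be the residue field at $o$, of order $q_o$, and
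let $\F_o^{(n)}$ be its extension of degree $n$. Let $\fp$ run through the
primes for which $\F_\fp^\times/\F_q^\times$ has order prime to $d$, and let
$\bar M_\fp$ be the quotient by the centre of the moduli scheme over $\F_o$
of $\cD$-elliptic sheaves of level $\fp$. By \cite[Thm. 1.2]{Pap},
$\bar M_\fp$ is an $m$-dimensional variety and
$\#\bar M_\fp(\F_o^{(d)})/h(\bar M_\fp)\to\frac1d\prod_{i=1}^{d-1}(q_o^i-1)$.
In terms of $\rho_d$ this reads
\begin{equation}\label{eq-Pap}
\lim_{\deg\fp\to\infty}\rho_d(\bar M_\fp)
=\frac1{m+1}\prod_{i=1}^{m}(1-q_o^{-i}).
\end{equation}
In \cite[Rem. 1.1]{Pap} he states the expectation that $\rho_1$ never tends
to $1$ along a sequence with $h\to\infty$.

Some hypothesis is needed for this to be a real question, because repeated
blow-ups of $\p^m$ at rational points have $\rho_n=1$ when $m\geq2$. The
modular examples suggest two hypotheses. First, $X$ should be
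\textit{canonically polarized}, that is, $\omega_X$ should be ample. This
excludes blow-ups and nontrivial crepant resolutions. It holds for
$\bar M_\fp$ for almost all $o$, since it holds on the generic fibre by
\cite{Mustafin}. Second, the sequence should be \textit{concentrated}, by
which we mean that $h(X_i)\to\infty$ and $h^m(X_i)/h(X_i)\to1$. For such a
sequence $\WD_n(X_i)/h(X_i)\to q^{nm/2}$.

\subsection{Main results}
Our first theorem replaces the constant in (\ref{eq-Pap}) by $1$.

\begin{thm}\label{thm-main}
Let $m\geq2$. Assume that $m$ is even, or that $q\geq9$ is a square. There
are canonically polarized $m$-dimensional varieties $X_i$ over $\F_q$ with
$h(X_i)\to\infty$ and
$$
\#X_i(\F_q)=\WD_1(X_i)\quad\text{for all }i.
$$
If $m$ is even, the following also hold.
\begin{enumerate}
\item[(a)] The sequence can be chosen to be concentrated, with
$\rho_n(X_i)=1$ for all $i$ and $n$. In particular,
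$\#X_i(\F_{q^n})/h(X_i)\to q^{nm/2}$.
\item[(b)] For every $\varepsilon>0$ there is a concentrated tower
$\cdots\to X_2'\to X_1'$ of finite \'etale covers of canonically polarized
$m$-dimensional varieties with $\liminf_i\rho_n(X_i')>1-\varepsilon$ for
all $n$.
\end{enumerate}
\end{thm}

For odd $m\geq3$ the number $q_o^{m+1}$ is a square and is at least $16$.
So for every $m\geq 2$ the theorem applies to every field occurring in
(\ref{eq-Pap}).

In odd dimension a concentrated sequence cannot approach the Weil-Deligne
bound. The numbers $\nu_n=\liminf\#X_i(\F_{q^n})/h(X_i)$ then satisfy the
generalized Drinfeld-Vladut inequality
\begin{equation}\label{eq-basic}
\sum_{n\geq1}\nu_nq^{-nm/2}\leq\frac12,
\end{equation}
and $\limsup\rho_1\leq\frac12(1-q^{-m/2})$; see Proposition \ref{prop-DV}.
We show that (\ref{eq-basic}) is sharp.

\begin{thm}\label{thm-odd}
Let $m$ be odd and let $q$ be a square. There is a concentrated sequence of
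canonically polarized $m$-dimensional varieties over $\F_q$ for which
equality holds in \textup{(\ref{eq-basic})} and
$\lim\rho_1=\frac12(1-q^{-1/2})$.
\end{thm}

These varieties are not modular. Our last results extend Papikian's formula
and improve its constant within the class of modular varieties. Let $F$ be
any global function field, $D$ a central division algebra over $F$ of degree
$d\geq2$, $o$ a place where $D$ splits, and $I$ a level. We consider the
following projective schemes $Y_I$ over $\F_o$, each a quotient of a moduli
scheme by the centre. They are defined in \S\ref{ss-moduli}.
\begin{itemize}
\item[(E)] $\cD$-elliptic sheaves with pole at a rational place $\infty$
where $D$ splits. Here $m=d-1$.
\item[(S)] $\cD$-shtukas with $k$ zeros and $k$ poles, all at $o$, for
sufficiently ramified $D$. Here $m=2k(d-1)$.
\end{itemize}
Let $\mu_o$ be the spherical Plancherel measure of $\mathrm{PGL}_d(F_o)$.

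\begin{thm}\label{thm-mod}
As $\deg I\to\infty$, the family $Y_I$ is concentrated, and for every
$n\geq1$
$$
\frac{\#Y_I(\F_o^{(n)})}{h(Y_I)}\longrightarrow
\begin{cases}
\frac1d\prod_{i=1}^{d-1}(q_o^i-1)&\text{in case \textup{(E)}, if }d\mid n,\\[2pt]
0&\text{in case \textup{(E)}, if }d\nmid n,\\[2pt]
d^{-2k}q_o^{nm/2}\int|z_1^n+\cdots+z_d^n|^{2k}\,d\mu_o
&\text{in case \textup{(S)}.}
\end{cases}
$$
\end{thm}

The first line contains (\ref{eq-Pap}). The level need not be prime, and $D$
need not be a division algebra at its ramified places. In this generality
$Y_I$ may be disconnected, and we do not claim that it is smooth. For $d=2$,
case (S) yields varieties with larger limits.

\begin{cor}\label{cor-mod}
For every $q$ and every $k\geq1$ there is a concentrated sequence of
$2k$-dimensional modular varieties over $\F_q$ such that, for all $n\geq1$,
\begin{equation}\label{eq-ck}
\lim\rho_n=\frac1{4^k}\left(\binom{2k}{k}
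-(q-1)\sum_{j=1}^k\binom{2k}{k-j}q^{-nj}\right).
\end{equation}
For every $m\geq2$ these varieties, multiplied by modular curves if $m$ is
odd, give a limit over the field with $q_o^{m+1}$ elements which is strictly
larger than \textup{(\ref{eq-Pap})} and at least $1/(5\sqrt m)$.
\end{cor}

\begin{rem}
We leave two questions open, both in odd dimension. We do not know whether
Theorem \ref{thm-main} holds when $q=4$ or $q$ is not a square. For square
$q$ and concentrated sequences, we only locate the supremum of $\lim\rho_1$
between $\frac12(1-q^{-1/2})$ and $\frac12(1-q^{-m/2})$.
\end{rem}

\subsection{Earlier work}
Asymptotic upper bounds in higher dimension are due to Tsfasman
\cite{Tsfasman} and to Lachaud and Tsfasman \cite{LT}, and
(\ref{eq-basic}) is an instance of their method. Papikian treated Drinfeld
modular varieties in \cite{PapIMRN}, and modular curves of $\cD$-elliptic
sheaves with varying $D$ in \cite{PapGenus}.

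The idea of reading such limits off the Plancherel measure is due to Serre
\cite{SerreJAMS} for modular curves and to Sauvageot for Shimura varieties;
see \cite[\S1.3]{Pap}. Theorem \ref{thm-mod} applies that idea to the
computations of cohomology by Laumon, Rapoport and Stuhler \cite{LRS} and by
Lau \cite{LauThesis}.

Inseparable covers and quotients by vector fields \cite{RS}, \cite{Ekedahl}
are a familiar source of unusual surfaces of general type; see
\cite{Raynaud}, \cite{Hirokado}, \cite{Liedtke}, and \cite{BB} for a related
construction of smooth foliations. Such constructions usually create
singular points, whose resolution changes the zeta function. We have to
avoid these altogether. Our use of $p$-th powers to push critical points to
the boundary is modelled on Abhyankar's trick, as in \cite{Kedlaya}.

\subsection{Outline of the proof}
In Section \ref{sec-surf} we show that every surface over $\F_q$ has the
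same \'etale site as a canonically polarized one. We take a singular
inseparable cover of degree $p$ and divide it by a vector field, chosen so
that the quotient is smooth even at the images of the singular points. In
Section \ref{sec-many} we apply this to blown-up surfaces and deduce
Theorems \ref{thm-main} and \ref{thm-odd}. Section \ref{sec-mod} is
independent of these two sections. It proves Theorem \ref{thm-mod} and
Corollary \ref{cor-mod} by means of the trace formula.

\section{Notation}

\subsection{}
We fix a prime $\ell\neq p$ and an isomorphism $\overline\Q_\ell\cong\C$.
We use $h^i$, $h$ and the word ``concentrated'' for projective schemes as
well as for varieties. By the K\"unneth formula $h$, $\WD_n$ and $\rho_n$
are multiplicative in products, and a termwise product of concentrated
sequences is concentrated.

\subsection{}\label{ss-fol}
Let $Y$ be a smooth connected scheme over $\F_q$, and let $\cG\subset T_Y$
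be a line subbundle which is closed under $p$-th powers. The quotient
$Y/\cG$ has the topological space of $Y$, and its functions are the
functions killed by $\cG$. We use the following facts from \cite{RS} and
\cite{Ekedahl}. The scheme $Y/\cG$ is smooth, the map $\theta:Y\to Y/\cG$ is
finite, flat and purely inseparable of degree $p$, and
\begin{equation}\label{eq-can}
\theta^*\omega_{Y/\cG}\cong\omega_Y\otimes\cG^{\otimes(1-p)}.
\end{equation}

\section{Inseparable modifications of surfaces}\label{sec-surf}

This section contains the geometric construction. We prove the following.

\begin{thm}\label{thm-surf}
For every surface $W$ over $\F_q$ there are a canonically polarized surface
$S$ over $\F_q$, a projective scheme $\wW$, and finite flat purely
inseparable $\F_q$-morphisms $W\leftarrow\wW\to S$ of degree $p$.
\end{thm}

Both maps are universal homeomorphisms. Hence $W$ and $S$ have equivalent
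\'etale sites, the same Betti numbers, and the same number of points over
each $\F_{q^n}$.

\subsection{Coordinates}
Let $\cK=\F_q(W)$, so that $[\cK:\cK^p]=p^2$. Let $E$ be a prime divisor on
$W$, with valuation $v_E$, and let $\cK^p\subsetneq\cK_0\subsetneq\cK$ be an
intermediate field. For $v_E$, the extension $\cK/\cK^p$ has ramification
index $p$ and residue degree $p$. Therefore $\cK_0/\cK^p$ has either
ramification index $p$ or residue degree $p$. This gives two cases:
\begin{itemize}
\item[(I)] $v_E(\cK_0^\times)=\Z$;
\item[(II)] $v_E(\cK_0^\times)=p\Z$, and $\cK_0$ has residue field
$\F_q(E)$.
\end{itemize}
Distinct prime divisors induce inequivalent valuations of $\cK_0$, so weak
approximation applies to them.

\begin{lem}\label{lem-coord}
There are $x,t\in\cK$, an element $u\in\cK^p(t)$, and an effective ample
divisor $A$ with support $\Delta$, with the following properties.
\begin{enumerate}
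\item[(a)] The functions $x,t$ are regular on $U=W-\Delta$. The form
$dx\wedge dt$ is nonzero, and its divisor $K$ is supported on $\Delta$.
\item[(b)] At the generic point of each component $E$ of $\Delta$, the
function $u$ is regular and $du$ does not vanish. If $E$ is a component of
$K$, then $v_E(u)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $x,y$ with $dx\wedge dy\neq0$, and let $K$ be the divisor of this
form. Put $\cK_0=\cK^p(x)$. For each component $E$ of $K$ there is
$c\in\cK_0$ with $p\nmid v_E(y-c)$. In case (I), take $c$ with $v_E(c)$
prime to $p$ and less than $v_E(y)$. In case (II), write
$y=\sum_{j=0}^{p-1}c_je^j$ with $c_j\in\cK_0$ and $v_E(e)=1$, and take
$c=c_0$. This works because $y\notin\cK_0$ and the nonzero terms have
distinct valuations modulo $p$. The condition on $c$ is open, so one $c$
serves for all components of $K$.

Put $t=y-c$. Then $dx\wedge dt=dx\wedge dy$. Any effective ample $A$ whose
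support contains that of $K$ and the poles of $x,t$ satisfies (a).

Now take $\cK_0=\cK^p(t)$, and let $E$ be a component of $\Delta$. In case
(I) we require $v_E(u)=1$. In case (II) we require $u$ to be a unit whose
residue is not a $p$-th power in $\F_q(E)$. Either way $du$ does not vanish
at the generic point of $E$. These conditions on $u\in\cK_0$ are open and
nonempty, so they can be met simultaneously. Components of $K$ fall under
case (I), since $p\nmid v_E(t)$.
\end{proof}

\subsection{The cover}
For $0\neq g\in\cO(U)$ put $[g]=-\sum_{E\subset\Delta}v_E(g)E$. Serre's
vanishing theorem gives:
\begin{itemize}
\item[$(*)$] if $\Gamma$ is a divisor and $Z$ is a finite set of closed
points, then for all large $n$ the sections of $\cO(\Gamma+nA)$ take
arbitrarily prescribed values on $Z$.
\end{itemize}
Take $Z$ to meet every component of $\Delta$. We see that, for $\Gamma$
supported on $\Delta$ and $n$ large, $\Gamma+nA$ has the form $[g]$. After
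replacing $A$ by a multiple, we may write $A=[a]$.

Since $U$ is affine, there is $0\neq b\in\cO(U)$ with
$b^pu\in\cO(U)^p[t]$. Multiplying $b$ by a suitable $g$, we arrange that
$[b]\equiv-K\pmod p$ coefficientwise. For a large integer $N$ put
$$
f=x+(ba^{pN})^pu,\qquad \Lambda=[b]+pNA,\qquad
B=\frac{K+(p+1)\Lambda}{p}.
$$
The divisor $B$ is integral, and $B-(p+1)NA$ does not depend on $N$. Note
also that $df\wedge dt=dx\wedge dt$.

We work locally on $W$. Let $\lambda$ be a local equation of $\Lambda$, and
put $f_1=\lambda^pf$. A change of $\lambda$ multiplies $f_1$ and $df_1$ by
the $p$-th power of a unit.

\begin{lem}\label{lem-crit}
For all large $N$, the function $f_1$ is regular and vanishes on each
component of $K$. The zero locus $\Sigma$ of $df_1$ is finite and does not
depend on $N$.
\end{lem}

\begin{proof}
On $U$ the function $f$ is regular, and $df$ has no zeros because
$df\wedge dt$ has none. Let $\alpha,\beta$ be local equations of $A,[b]$,
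and take $\lambda=\beta\alpha^{pN}$. Then
$$
f_1=\lambda^px+(\alpha a)^{p^2N}\,(\beta b)^pu.
$$
For large $N$ the first term vanishes to order at least $2$ along each
component of $\Delta$. The functions $\alpha a$ and $\beta b$ are regular,
and are units at the generic points of $\Delta$. The function
$(\beta b)^pu$ is regular on $U$ and at these generic points, so it is
regular. Thus $f_1$ is regular, and it vanishes on the components of $K$ by
Lemma \ref{lem-coord}(b). At points of $\Delta$ we have
$$
df_1=(\alpha a)^{p^2N}\,d\bigl((\beta b)^pu\bigr).
$$
The zero set of the right side does not depend on $N$. By Lemma
\ref{lem-coord}(b) it contains no component of $\Delta$.
\end{proof}

Fix $N$ so large that Lemma \ref{lem-crit} holds, that $pK+(p^2-1)\Lambda$
is ample, and that the sections of $\cO(B)$ take arbitrary values on
$\Sigma$. The last condition can be met by $(*)$.

Let $\LL\to W$ be the total space of $\cO(\Lambda)$. Over $U$ it is
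$U\times\A^1$, with fibre coordinate $z$. Near an arbitrary point of $W$ a
fibre coordinate is $z_1=\lambda z$. Define $\wW\subset\LL$ by the local
equations
$$
\varphi:=z_1^p-f_1=0.
$$
This is the zero scheme of a section of the pull-back of $\cO(p\Lambda)$.
The map $\wW\to W$ is finite, flat and purely inseparable of degree $p$. We
write $\ww$ for the point of $\wW$ above a closed point $w\in W$.

\subsection{The vector field}
For $P\in H^0(W,\cO(B))\subset\cK$, define a derivation $\delta$ of $\cK(z)$
by
$$
\delta f=0,\qquad\delta t=1,\qquad\delta z=P^p.
$$
The derivation $\delta^p$ kills $f$, $t$ and $z$, so $\delta^p=0$. Locally
write $dx\wedge dt=\kappa\,\eta$, where $\eta$ generates $\omega_W$, and put
$\delta_1=\kappa\lambda^p\delta$. Here $\kappa\lambda^p$ is a local equation
of $K+p\Lambda$.

\begin{lem}\label{lem-field}
The vector field $\delta_1$ is regular on $\LL$. For a suitable $P$ it has
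no zero on $\wW$.
\end{lem}

\begin{proof}
For $g\in\cK$ we have $df\wedge dg=(\delta g)\,dx\wedge dt$, and hence
\begin{equation}\label{eq-ham}
(\delta_1g)\,\eta=df_1\wedge dg.
\end{equation}
So $\delta_1$ preserves $\cO_W$. Next,
\begin{equation}\label{eq-vert}
\delta_1z_1=\frac{\delta_1\lambda}{\lambda}\,z_1+\kappa\lambda^{p+1}P^p.
\end{equation}
The last term is regular because $\kappa\lambda^{p+1}$ is a local equation
of $pB$. To treat the first, factor $\lambda$ into a unit and powers of
local equations $e$ of prime divisors. Only exponents prime to $p$
contribute to the logarithmic derivative. Since $\Lambda\equiv-K\pmod p$,
such an $e$ defines a component of $K$, so $e$ divides $f_1$ by Lemma
\ref{lem-crit}. By (\ref{eq-ham}), $e$ divides $\delta_1e$. Hence
$\delta_1\lambda/\lambda$ is regular, and so is $\delta_1$.

If $w\notin\Sigma$, then $\delta_1$ is nonzero at $\ww$ by (\ref{eq-ham}).
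Let $w\in\Sigma$. The first term of (\ref{eq-vert}) does not depend on $P$.
If it vanishes at $\ww$, we require the section $P$ of $\cO(B)$ to be
nonzero at $w$. Otherwise we require it to vanish at $w$. By the choice of
$N$, some $P$ meets all these requirements. Then $\delta_1z_1$ is a unit at
$\ww$ for every $w\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surf}]
Choose $P$ as in the proof of Lemma \ref{lem-field}. Let $Y\subset\LL$ be
the open set on which $\delta_1$ does not vanish, so that $\wW\subset Y$.
The fields $\delta_1$ generate a line subbundle $\cG\subset T_Y$, isomorphic
to the pull-back of $\cO(-K-p\Lambda)$. It is closed under $p$-th powers, by
$\delta^p=0$ and Hochschild's formula
$(c\delta)^p=c^p\delta^p+(c\delta)^{p-1}(c)\,\delta$.

Let $\theta:Y\to V=Y/\cG$ be the smooth quotient of \S\ref{ss-fol}. The
local equations $\varphi$ are killed by $\delta$, and they differ by $p$-th
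powers of units. They therefore define a Cartier divisor $S\subset V$ with
$\theta^{-1}(S)=\wW$. The map $\wW\to S$ is finite, flat and purely
inseparable of degree $p$. In particular $S$ is proper and geometrically
irreducible.

To prove that $S$ is smooth, we must show for each closed point $w\in W$
that $\varphi$ is not in the square of the maximal ideal of
$\cO_{V,\theta(\ww)}$. If $w\notin\Sigma$, this already holds in
$\cO_{Y,\ww}$, because $d\varphi=-df_1$ is nonzero there.

Let $w\in\Sigma$, and let $\cO'$ be the local ring at $\ww$ of the fibre
$\LL_w$, which is an affine line. By (\ref{eq-ham}), $\delta_1$ maps
$\cO_{W,w}$ into its maximal ideal. So it induces a derivation of $\cO'$.
Since $\delta_1z_1$ is a unit, this derivation is a unit multiple of
$d/dz_1$, and its kernel is $(\cO')^p$. Restriction to the fibre thus gives
a local homomorphism
$$
\cO_{V,\theta(\ww)}\longrightarrow(\cO')^p.
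$$
It sends $\varphi$ to $z_1^p-f_1(w)$, which is a uniformizer of the discrete
valuation ring $(\cO')^p$. Hence $\varphi$ is not in the square of the
maximal ideal, and $S$ is smooth.

Finally, $\omega_\LL$ is the pull-back of $\cO(K-\Lambda)$. By adjunction
and (\ref{eq-can}), the pull-back of $\omega_S$ to $\wW$ is the pull-back
from $W$ of the divisor class
$$
(K-\Lambda)+(p-1)(K+p\Lambda)+p\Lambda=pK+(p^2-1)\Lambda.
$$
This class is ample. The two maps from $\wW$ are finite and surjective, so
$\omega_S$ is ample and $S$ is projective.
\end{proof}

\section{Varieties with many points}\label{sec-many}

\subsection{The Weil-Deligne bound}
Blowing up a rational point of a surface adds $1$ to $h^2$ and $q^n$ to the
number of $\F_{q^n}$-points. The other Betti numbers do not change. The
exceptional curve has rational points, so the operation can be repeated.
Perform it $i$ times on $\p^2$ and apply Theorem \ref{thm-surf}. We obtain a
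canonically polarized surface $S_i$ with Betti numbers $1,0,i+1,0,1$ and
\begin{equation}\label{eq-Si}
\#S_i(\F_{q^n})=1+(i+1)q^n+q^{2n}=\WD_n(S_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $m=2k$, take $X_i=S_i^k$. The first assertion and (a) follow from
(\ref{eq-Si}) by multiplicativity.

If $m=2k+1$ and $q=r^2\geq9$, take the product of $S_i^k$ with the Hermitian
curve $x^{r+1}+y^{r+1}+z^{r+1}=0$. This curve has genus $g=r(r-1)/2\geq3$
and $r^3+1=q+1+2gr$ rational points. So it is canonically polarized and has
$\rho_1=1$.

For (b) it suffices to treat $m=2$ and take powers. Serre's class field
towers \cite{SerreRP} give, over every $\F_q$, a curve $C$ of some genus
$g\geq2$ and a tower of \'etale covers $C_i\to C$ by curves, of degrees
$e_i\to\infty$, in which some point $c\in C(\F_q)$ splits completely. Let
$W$ be obtained from $C\times C$ by $s$ successive blow-ups at rational
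points above $(c,c)$. Let $W_i\to W$ be the pull-back of
$C_i\times C_i\to C\times C$. Then $W_i$ is obtained from $C_i\times C_i$ by
$se_i^2$ blow-ups at rational points. Since $C_i$ has genus $e_i(g-1)+1$,
$$
h(W_i)\sim h^2(W_i)\sim\bigl(s+4(g-1)^2\bigr)e_i^2,\qquad
\#W_i(\F_{q^n})\geq q^nse_i^2.
$$
Hence $\liminf_i\rho_n(W_i)\geq s/(s+4(g-1)^2)$, which exceeds
$1-\varepsilon$ for large $s$.

Now apply Theorem \ref{thm-surf} to $W$. The tower $W_i\to W$ corresponds to
a tower of finite \'etale covers $X_i'\to S$ with
$X_i'\times_S\wW\cong W_i\times_W\wW$. Each $X_i'$ is canonically polarized,
and has the Betti numbers and the point counts of $W_i$.
\end{proof}

\subsection{The Drinfeld-Vladut bound}
The next proposition is a case of the bounds in \cite{Tsfasman} and
\cite{LT}. We recall the argument, which comes from \cite{DV}.

\begin{prop}\label{prop-DV}
A concentrated sequence of varieties of odd dimension $m$ satisfies
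\textup{(\ref{eq-basic})} and $\limsup\rho_1\leq\frac12(1-q^{-m/2})$.
\end{prop}

\begin{proof}
Write the Frobenius eigenvalues on $H^m(X_i)$ as $q^{m/2}\omega_j$, with
$|\omega_j|=1$. For fixed $n$ we have
$\#X_i(\F_{q^n})=-q^{nm/2}\sum_j\omega_j^n+o(h(X_i))$. Expand the inequality
$\sum_j|1+\omega_j+\cdots+\omega_j^{r-1}|^2\geq0$ and divide by $rh(X_i)$.
In the limit this gives
$$
2\sum_{n=1}^{r-1}\left(1-\frac nr\right)\nu_nq^{-nm/2}\leq1.
$$
Letting $r\to\infty$ proves (\ref{eq-basic}). Since $\nu_n\geq\nu_1$, we get
$\nu_1\leq(q^{m/2}-1)/2$. This holds for every subsequence, which proves the
second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-odd}]
Write $m=2k+1$. Let $C_i$ be an asymptotically optimal sequence of curves of
genus at least $2$ over $\F_q$, and put $X_i=S_i^k\times C_i$. This is a
concentrated sequence of canonically polarized varieties, and
$\rho_1(X_i)=\rho_1(C_i)\to\frac12(1-q^{-1/2})$. From (\ref{eq-Si}) and
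$\#C_i(\F_{q^n})\geq\#C_i(\F_q)$ we get $\nu_n\geq q^{nk}(\sqrt q-1)/2$.
Therefore
$$
\sum_{n\geq1}\nu_nq^{-nm/2}\geq\frac{\sqrt q-1}{2}\sum_{n\geq1}q^{-n/2}
=\frac12,
$$
and Proposition \ref{prop-DV} forces equality.
\end{proof}

\section{Modular varieties}\label{sec-mod}

In this section we prove Theorem \ref{thm-mod} and Corollary \ref{cor-mod}.
The notation of Section \ref{sec-surf} is no longer in use.

\subsection{Moduli schemes and their zeta functions}\label{ss-moduli}
Let $C$ be a curve over $\F_q$, with function field $F$ and adele ring $\A$.
Let $\cD$ be a maximal $\cO_C$-order in $D$, and let $R$ be the set of
ramified places. A level is a nonempty finite closed subscheme $I\subset C$
disjoint from $R\cup\{o\}$, and also from $\infty$ in case (E).

In case (E), where $\infty\neq o$, let $M_I$ be the fibre at $o$ of the
moduli scheme of $\cD$-elliptic sheaves of level $I$, taken modulo the shift
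of indices \cite[\S\S4--6]{LRS}. Put $\Phi(z)=z_1+\cdots+z_d$.

In case (S), consider over $\F_o$-schemes $T$ the chains
$$
\cE_0\subset\cdots\subset\cE_k\supset\cdots\supset\cE_{2k}
\cong(\mathrm{id}_C\times\mathrm{Frob}_T)^*\cE_0
$$
of locally free right $\cD\boxtimes\cO_T$-modules of rank one, with a
level-$I$ structure. Each inclusion is required to have a cokernel which is
locally free of rank $d$ on the graph of $T\to C$. Let $M_I$ be their moduli
space modulo an idele of degree one. We assume that $D$ is a division
algebra at sufficiently many places, in terms of $d$ and $k$, which ensures
properness \cite{Ngo}, \cite{LauDuke}. Put
$\Phi(z)=(\sum z_i)^k(\sum z_i^{-1})^k$.

In both cases, for $\deg I$ large, $M_I$ is a smooth projective scheme of
pure dimension $m$. The central Hecke operators act on it through a finite
group, and $Y_I$ is the quotient. The cohomology of $Y_I$ is the invariant
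part of that of $M_I$, so $H^i(Y_I)$ is pure of weight $i$.

Let $G=D^\times/F^\times$, viewed as an algebraic group. Let
$K_I\subset G(\A)$ be the image of the principal congruence subgroup of
level $I$ in $\prod_x\cD_x^\times$. For an automorphic representation $\pi$
of $G(\A)$ of multiplicity $\mult(\pi)$, put
$$
a_I(\pi)=\begin{cases}
\mult(\pi)\,\epsilon(\pi_\infty)\dim(\pi^\infty)^{K_I^\infty}
&\text{in case (E)},\\
\mult(\pi)\dim\pi^{K_I}&\text{in case (S)}.
\end{cases}
$$
Here a superscript $\infty$ omits that place, and $\epsilon$ equals $1$ on
the trivial representation, $(-1)^{d-1}$ on the Steinberg representation,
and $0$ otherwise. If $a_I(\pi)\neq0$, then $\pi_o$ is unramified. Let
$z(\pi)=(z_1,\dots,z_d)$ be its Satake parameter in the unitary
normalization, and write $z^n=(z_1^n,\dots,z_d^n)$. We take the following
result as known.

\begin{thm}[Laumon-Rapoport-Stuhler; Lau]\label{thm-zeta}
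For all $n\geq1$,
$$
\#Y_I(\F_o^{(n)})=q_o^{nm/2}\sum_\pi a_I(\pi)\,\Phi(z(\pi)^n).
$$
\end{thm}

In case (E) this is the part of \cite[(14.9)]{LRS} with trivial central
character. In case (S), Lau \cite{LauThesis} determines the alternating sum
of the cohomology, with its Hecke action, as a virtual local system on
$(C-R-I)^{2k}$; see also \cite{Ngo}. The formula is the trace of Frobenius
at the diagonal point above $o$ on the part with trivial central character.

\subsection{Passage to the limit}
For $\psi$ in the spherical Hecke algebra of $G(F_o)$, let $\hat\psi$ be its
Satake transform. The measure $\mu_o$ is a probability measure on the
unordered tuples with $|z_i|=1$ and $\prod z_i=1$. It is characterized by
$\int\hat\psi\,d\mu_o=\psi(1)$.

\begin{lem}\label{lem-trace}
There is a nonzero constant $c$ of sign $(-1)^m$ such that, with
$V_I=c\cdot\#\mathrm{PGL}_d(\cO_I)$, we have
$$
\sum_\pi a_I(\pi)\,\hat\psi(z(\pi))=V_I\,\psi(1)
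$$
for each $\psi$ and all but finitely many $I$.
\end{lem}

\begin{proof}
Let $\phi$ be the function on $G(\A)$ which is $\psi$ at $o$ and the
idempotent of $K_I$ at the other places. In case (E), replace its component
at $\infty$ by an Euler-Poincar\'e function $\phi_\infty$
\cite[\S13]{LRS}. The trace of $\phi_\infty$ on irreducible unitary
representations is $\epsilon$. By the Plancherel formula, $\phi_\infty(1)$
is $(-1)^{d-1}$ times the formal degree of the Steinberg representation.

The quotient $G(F)\backslash G(\A)$ is compact, and the sum in the lemma is
the trace
$$
\int_{G(F)\backslash G(\A)}\sum_{\gamma\in G(F)}\phi(g^{-1}\gamma g)\,dg.
$$
Since $[K_\emptyset:K_I]=\#\mathrm{PGL}_d(\cO_I)$, the term $\gamma=1$
equals $V_I\psi(1)$ with $c$ as stated.

Cover the quotient by finitely many cosets $g_jK_\emptyset$. The support of
$\phi$ lies in a compact set independent of $I$, so only a fixed finite set
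of $\gamma$ can contribute. As $K_I$ is normal in $K_\emptyset$, a
contribution requires some $g_j^{-1}\gamma g_j$ to lie in $K_I$ at the
places of $I$. If $\gamma\neq1$, this element is nontrivial at every place,
and it is integral with nontrivial reduction at almost every place. So it
contributes for only finitely many $I$.
\end{proof}

We need one value of the Plancherel integral. By Drinfeld's formula
\cite[\S4.2]{Laumon}, the function on $\mathrm{GL}_d(F_o)$ with Satake
transform $q_o^{n(d-1)/2}\sum z_i^n$ is supported on the integral matrices
whose determinant has valuation $n$. On such a matrix whose reduction has
nullity $r$, its value is $\prod_{i=1}^{r-1}(1-q_o^i)$. Summing over the
scalar matrices which are powers of a uniformizer gives
\begin{equation}\label{eq-mom}
q_o^{n(d-1)/2}\int\sum_iz_i^n\,d\mu_o=
\begin{cases}\prod_{i=1}^{d-1}(1-q_o^i)&\text{if }d\mid n,\\
0&\text{if }d\nmid n.\end{cases}
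\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-mod}]
A one-dimensional $\pi$ with $a_I(\pi)\neq0$ comes from a Hecke character of
order dividing $d$ and conductor dividing $I$, and has $a_I(\pi)=1$. The
number of such $\pi$ is $O(\#\cO_I)$. This is $o(|V_I|)$, because
$\#\mathrm{PGL}_d(\cO_I)\geq(\#\cO_I)^2$. Every other nonzero $a_I(\pi)$ has
sign $(-1)^m$, since by strong approximation a trivial $\pi_\infty$ forces
$\pi$ to be one-dimensional.

Let $\mu_I$ be the measure which gives mass $|a_I(\pi)/V_I|$ to $z(\pi)$ for
each $\pi$. These measures live on a fixed compact set of parameters
satisfying $\{\bar z_i\}=\{z_i^{-1}\}$. On this set the functions $\hat\psi$
separate points and are stable under complex conjugation. By Lemma
\ref{lem-trace} and the preceding paragraph,
$\int\hat\psi\,d\mu_I\to\psi(1)$. The Stone-Weierstrass theorem now shows
that $\mu_I\to\mu_o$ weakly.

Write $\Phi=\sum_\nu z^\nu$ as a sum of $\Phi(1)$ monomials. The functions
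$n\mapsto\alpha^n$ are linearly independent, so Theorem \ref{thm-zeta} gives
an identity of formal sums of complex numbers:
$$
\sum_i(-1)^i\bigl[\text{Frobenius eigenvalues on }H^i(Y_I)\bigr]
=\sum_{\pi,\nu}a_I(\pi)\bigl[q_o^{m/2}z(\pi)^\nu\bigr].
$$
By purity there is no cancellation on the left. On the right, at most
$o(|V_I|)$ terms cancel. Hence $h(Y_I)\sim\Phi(1)|V_I|\to\infty$, and
$$
\frac1{|V_I|}\sum_ih^i(Y_I)\bigl(q_o^{(i-m)/2}-1\bigr)^2
=\int\sum_\nu\bigl(|z^\nu|-1\bigr)^2d\mu_I+o(1).
$$
The integrand vanishes on the support of $\mu_o$, so both sides tend to $0$.
This proves that the family is concentrated.

Applying Theorem \ref{thm-zeta} once more, we get
$$
\frac{\#Y_I(\F_o^{(n)})}{h(Y_I)}\longrightarrow
\frac{(-1)^mq_o^{nm/2}}{\Phi(1)}\int\Phi(z^n)\,d\mu_o.
$$
In case (S) this is the stated limit. In case (E) the integral is given by
(\ref{eq-mom}).
\end{proof}

\subsection{Quaternion algebras}
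It remains to extract smooth geometrically irreducible varieties from case
(S) and to compare the constants.

\begin{proof}[Proof of Corollary \ref{cor-mod}]
Take $C=\p^1_{\F_q}$, a rational place $o$, and $d=2$. Choose $D$
sufficiently ramified, with some $x\in R$ of odd degree. Let $I=\fp$ run
through the places of odd degree. The centre acts on $M_I$ through
$Z_\fp=\F_\fp^\times/\F_q^\times$, a group of odd order.

Since the zeros and poles cancel, the reduced norm of $\cE_0$ is a
Frobenius-invariant line bundle with a trivialization on $I$. Its class
defines a locally constant map $M_I\to\Z/2\times Z_\fp$, whose first
coordinate is the degree modulo $2$. An element of $Z_\fp$ multiplies the
second coordinate by its square. So $Z_\fp$ acts freely, and $Y_I$ is
smooth. The degree splits $Y_I$ into two open and closed pieces. Tensoring
with the maximal two-sided ideal of $\cD$ at $x$ exchanges them, so they are
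isomorphic over $\F_q$.

Each piece is geometrically connected, because $h^0(Y_I)=2$. To see this,
write $z(\pi)=(z,z^{-1})$ with $q^{-1/2}\leq|z|\leq1$. The eigenvalues
contributed by $\pi$ are $q^kz^j$ with $|j|\leq2k$. One of them has absolute
value $1$ only if $|z|=q^{-1/2}$ and $j=2k$. In that case $\pi_o$ is
one-dimensional, and so is $\pi$ by strong approximation. There are exactly
two such $\pi$, as $Z_\fp$ has odd order, and each contributes one
eigenvalue of absolute value $1$.

Let $X_\fp$ be one of the two pieces. By Theorem \ref{thm-mod}, the
varieties $X_\fp$ form a concentrated sequence with
$\lim\rho_n=4^{-k}\int(z^n+z^{-n})^{2k}d\mu_o$. By (\ref{eq-mom}),
$\int(z^{2r}+z^{-2r})\,d\mu_o=-(q-1)q^{-r}$ for $r\geq1$. The binomial
theorem gives (\ref{eq-ck}).

For the comparison take $q=q_o$ and $n=m+1\geq3$. Denote the right side of
(\ref{eq-ck}) by $c_k$. Using $\binom{2k}{k-j}\leq\binom{2k}k$ and
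$4^{-k}\binom{2k}k\geq1/(2\sqrt k)$, we find
$$
c_k\geq\frac1{2\sqrt k}\left(1-\frac{q-1}{q^n-1}\right)
\geq\frac3{7\sqrt k}.
$$
If $m=2k$, this exceeds both $1/(m+1)$ and $1/(5\sqrt m)$.

If $m=2k+1$, then $q^n$ is a square and $n\geq4$. Multiply the $X_\fp$ by an
asymptotically optimal sequence of modular curves over $\F_{q^n}$. The limit
becomes $\frac12(1-q^{-n/2})c_k$, which is at least
$9/(56\sqrt k)>1/(5\sqrt m)$. Since $2\sqrt k\leq k+1$ and
$(q-1)/(q^n-1)<q^{-1}$, this limit also exceeds
$(1-q^{-1})(1-q^{-2})/(m+1)$, and hence exceeds (\ref{eq-Pap}).
\end{proof}

\end{document}
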